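\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\bi}{\mathfrak{b}}

\begin{document}

\title[Base loci on blowings-up of $\p^3$]{A short proof of the base locus
theorem for the blowing-up of $\p^3$ along at most 8 general points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Base locus, linear systems, fat points, elliptic quartic}
\subjclass[2020]{14C20}

\begin{abstract}
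De Volder and Laface described the base locus of every non-empty complete
linear system on the blowing-up of $\p^3$ along at most 8 general points.
We give a short proof, which needs neither the dimension of these systems nor
the theory of anticanonical surfaces. We also correct two details of the
statement: the isolated base point is always reduced, and the algorithm for
the fixed components may have to be repeated.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is algebraically closed, of arbitrary characteristic.

Hypersurfaces of $\p^n$ of degree $d$, with assigned multiplicities
$m_1,\ldots,m_r$ at $r$ general points, form a complete linear system $L$ on
the blowing-up $X$ of these points. We are interested in the base locus
of $L$.

For $n=2$ and $r\leq 9$ it is known from Harbourne's work on anticanonical
surfaces~\cite{H}. For arbitrary $n$, Dumitrescu and
Postinghel~\cite{DP1,DP2} have results when $r$ or $\sum m_i-nd$ is small, and
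multiplicities along Cremona images of linear subspaces are computed
in~\cite{BDPS}.

For $n=3$ and $r\leq 8$ the problem was solved by De Volder and
Laface~\cite{DL}. They reduce $L$ to a standard form by Cremona
transformations and then restrict it repeatedly to quadrics, planes and
quadric cones. They use their dimension theorem~\cite[Theorem~5.3]{DL1} to
show that the restricted systems are complete, and~\cite{H} to find the base
points of those systems. Later work such as~\cite{SX} quotes their theorem,
and we know of no other proof of the whole of it.

Our proof uses neither~\cite{DL1} nor~\cite{H}. We write a system in standard
form as a sum of systems of planes, quadrics and cubic cones. Products of
sections of the summands already generate the base ideal outside the elliptic
quartic $D$ through the points. Along $D$, sections are lifted from $D$ itself
by a Koszul sequence. The reduction to standard form and the idea of
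subtracting quadrics and cubic cones come from~\cite{DL1,DL}. Working on an
elliptic curve into whose Picard group $\Pic X$ injects is the method used for
surfaces in~\cite{H}.

Sections~\ref{prel} to~\ref{quartic} collect the tools. In
section~\ref{results} we state the three theorems and compare them with those
of~\cite{DL}. Each of the remaining sections proves one theorem.

\section{Preliminaries}\label{prel}

Since multiplicities may be zero, we always use eight points
$P_1,\ldots,P_8\in\p^3$. We assume only the following.
\begin{itemize}
\item[(G)] The $P_i$ lie on a smooth complete intersection $\bar D$ of two
quadrics, and their classes, together with that of a plane section, are
$\z$-linearly independent in $\Pic\bar D$.
\end{itemize}
Eight general points lie on such a curve, and any given non-trivial relation
fails for general points of that curve. So (G) holds for very general points,
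and for the geometric generic point of $(\p^3)^8$. Our conclusions about a
single linear system involve finitely many subschemes and equalities of
ideals. They therefore spread out from the generic point to a dense open
subset of $(\p^3)^8$, that is, they hold for general points.

Let $X$ be the blowing-up of the $P_i$, with exceptional divisors $E_i$, and
let $H$ be the pull-back of a plane. We write
\[
L=\cl_3(d;m_1,\ldots,m_8)=dH-\textstyle\sum m_iE_i
\]
for a class, its invertible sheaf and its complete linear system. Exponents
denote repeated multiplicities and zeros are omitted. The class is in
\emph{standard form} if $m_1\geq\cdots\geq m_8\geq0$ and
$2d\geq m_1+m_2+m_3+m_4$. If $d$ and all $m_i$ are non-negative, then
$H^1(L)=0$ means that the multiple points impose independent conditions on
forms of degree $d$.

The base locus $\Bs(L)$ is defined by the \emph{base ideal}
$\bi(L)\subset\co_X$, which is generated by the local equations of the members
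of $L$. Multiplying sections gives
\begin{equation}\label{product}
\bi(L+M)\supset\bi(L)\,\bi(M).
\end{equation}

For non-empty $I\subset\{1,\ldots,8\}$ put $S_I=2H-\sum_{i\in I}E_i$, and put
$S=\cl_3(2;1^8)$, so that $K_X=-2S$. By (G), no four of the points are
coplanar, and every quadric through all eight contains $\bar D$. Thus $S$ is a
pencil, and the strict transform $D$ of $\bar D$ is the complete intersection
of two of its members. We have $L.D=4d-\sum m_i$, and (G) says that
$\Pic X\to\Pic D$ is injective. As $D$ has genus one, a non-trivial invertible
sheaf of degree $\geq0$ on $D$ has no $H^1$, and one of degree $\geq2$ is
globally generated.

Let $\ell_{i,j}$ be the strict transform of the line $P_iP_j$. Note that
$S.\ell_{i,j}=0$. Arguments close to the next one appear in~\cite{LU2}
and~\cite[\S2]{LO}.

\begin{lemma}\label{disjoint}
An irreducible curve $C\neq D$ with $S.C=0$ is disjoint from $D$ and from
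every $\ell_{i,j}\neq C$.
\end{lemma}

\begin{proof}
A member of $S$ either contains $C$ or misses it. Some member does not contain
$C$, so $C\cap D=\emptyset$. If $C$ meets $\ell=\ell_{i,j}$, the member $Q$
through a common point contains both curves. The corresponding quadric is not
a cone, since otherwise its tangent plane along $P_iP_j$ would cut $2P_i+2P_j$
on $\bar D$, against (G). Hence $Q$ is a smooth quadric blown up at eight
points, and $\Pic Q$ is generated by $\ell$ and the image of $\Pic X$. Write
$C\sim A|_Q+n\ell$ with $A\in\Pic X$. Both $C$ and $\ell$ miss $D$, so $A|_D$
is trivial and $A=0$. Then $n>0$ and $C.\ell=-2n<0$ on $Q$, so $C=\ell$.
\end{proof}

Write $t^+=\max(t,0)$, and define
\[
t_{i,j}=-L.\ell_{i,j}=m_i+m_j-d,\qquad
\cj(L)=\prod_{i<j}\ci_{\ell_{i,j}}^{\,t_{i,j}^+}.
\]

\begin{lemma}\label{lower}
If all $m_i\geq0$, then $\bi(L)\subset\cj(L)$.
\end{lemma}

\begin{proof}
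Take $P_i=(1:0:0:0)$ and $P_j=(0:1:0:0)$. Each monomial of a form in $L$ has
degree at most $d-m_i$ in $x_0$ and at most $d-m_j$ in $x_1$, hence at least
$t_{i,j}$ in $x_2,x_3$. So the form vanishes to that order along the line.
This suffices because the $\ell_{i,j}$ are smooth and disjoint.
\end{proof}

\section{The cubic Cremona transformation}\label{cremona}

We recall the classical description of this map; see~\cite{DO}, \cite{LU1}
or~\cite[\S3]{LO}. Take $P_1,\ldots,P_4$ as coordinate points, and call the
six curves $\ell_{i,j}$ with $i<j\leq4$ the \emph{edges}. Let $X'$ be the
blowing-up of the coordinate points and of the images of $P_5,\ldots,P_8$
under $(x_i)\mapsto(x_i^{-1})$. The induced map $\Cr:X\dashrightarrow X'$
factors as
\[
X\xleftarrow{\ p\ }Y\xrightarrow{\ p'\ }X',
\]
where $p$ and $p'$ blow up the edges of $X$ and of $X'$. They have the same
six exceptional divisors. Each is a $\p^1\times\p^1$ on which $p$ and $p'$
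induce the two projections. (This is a toric statement, valid in any
characteristic: the barycentric subdivision of the fan of $\p^3$ is invariant
under $-1$.)

So $\Cr$ is an isomorphism between the complements of the edges. It identifies
the members, and the fixed components, of $L$ with those of
\begin{equation}\label{cr div}
\Cr(L)=\cl_3(d+k;m_1+k,\ldots,m_4+k,m_5,\ldots,m_8),
\end{equation}
where $k=2d-m_1-\cdots-m_4$. In particular $\Cr(S)=S$. The class of a curve
$C$ is written $(\delta;\mu_1,\ldots,\mu_8)$, with $\delta=H.C$ and
$\mu_i=E_i.C$. If $C$ misses the edges then $\Cr(L).\Cr(C)=L.C$ for all $L$,
so $\Cr(C)$ has class
\begin{equation}\label{cr curve}
(\delta+2h;\mu_1+h,\ldots,\mu_4+h,\mu_5,\ldots,\mu_8),
\qquad h=\delta-\mu_1-\cdots-\mu_4 .
\end{equation}

By lemma~\ref{disjoint} this applies to $D$. The curve $\Cr(D)\cong D$ has
class $(4;1^8)$, so it is the strict transform of a smooth elliptic quartic
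through the new points, and $\Pic X'\to\Pic\Cr(D)$ is injective. Thus the new
points satisfy (G), and we can iterate, using any four points at each step.

\section{$(-1)$-curves on $X$}

For $a\geq0$ and $1\leq b<c\leq8$, let $\cc_a^{b,c}$ be the curve class with
$\delta=2a+1$ and
\[
\mu_i=\lceil a/2\rceil\quad(i\neq b,c),\qquad
\mu_b=\mu_c=\lceil a/2\rceil+(-1)^a .
\]
These are the classes of~\cite[\S4]{DL}, and they satisfy $S.\cc_a^{b,c}=0$.
A \emph{$(-1)$-curve} is an irreducible curve in one of these classes.

\begin{lemma}\label{curves}
Each class $\cc_a^{b,c}$ contains exactly one irreducible curve. These curves
are smooth, rational, pairwise disjoint and disjoint from $D$. The map $\Cr$
gives a bijection between the $(-1)$-curves of $X$ and of $X'$ other than the
edges.
\end{lemma}

\begin{proof}
Apply~\eqref{cr curve} to a class $\cc_a^{b,c}$ which is not that of an edge.
We get $h=(-1)^a(1-n)$, where $n$ is the number of elements of
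$\{b,c\}\cap\{1,2,3,4\}$. If $n=1$ the class is fixed. Otherwise it is
exchanged with $\cc_{a+h}^{b',c'}$, where $\{b,c,b',c'\}$ is $\{1,2,3,4\}$ or
$\{5,6,7,8\}$, and this is again not the class of an edge. By
lemma~\ref{disjoint}, a $(-1)$-curve misses $D$ and all edges other than
itself. This gives the bijection.

The only curve in $\cc_0^{b,c}$ is $\ell_{b,c}$. If $a>0$ we can choose the
four points so that $h=-1$. Existence, uniqueness, smoothness and rationality
follow by induction on $a$. Given two $(-1)$-curves, lower the degree of the
first in this way until one of the two is a line. Lemma~\ref{disjoint} then
shows that they are disjoint.
\end{proof}

\section{Restriction to the elliptic quartic}\label{quartic}

Since $D$ is cut out by two members of $S$, for every $L$ we have the Koszul
sequence
\begin{equation}\label{koszul}
0\longrightarrow L-2S\longrightarrow (L-S)^{\oplus2}\longrightarrow
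L\otimes\ci_D\longrightarrow0 .
\end{equation}
Call a class $A$ \emph{good} if its multiplicities are non-negative,
$A.D\geq0$ and $H^1(A)=0$. The zero class is good.

\begin{lemma}\label{lift}
If $A$ is good, then so is $L=A+S_I$, and $H^0(L)\to H^0(L|_D)$ is surjective.
\end{lemma}

\begin{proof}
No invertible sheaf on $E_i\cong\p^2$ has an $H^1$. So for any class $M$, the
map $H^1(M)\to H^1(M+E_i)$ is surjective and $H^2(M)\to H^2(M+E_i)$ is
injective. The first fact gives $H^1(L-S)=0$, because
$L-S=A+\sum_{i\notin I}E_i$. If $d$ is the degree of $L$, the second gives
\[
H^2(L-2S)\subset H^2(dH+K_X)=H^1(\p^3,\co(-d))^*=0 .
\]
By~\eqref{koszul}, $H^1(L\otimes\ci_D)=0$. This proves the surjectivity, and
shows that $H^1(L)$ injects into $H^1(L|_D)$. The latter is zero since $L|_D$
is non-trivial of degree $A.D+8-|I|\geq0$.
\end{proof}

\begin{lemma}\label{quadrics}
All base points of $S_I$ lie on $D$.
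\end{lemma}

\begin{proof}
As $S_I=S+\sum_{j\notin I}E_j$, a base point outside $D$ lies on some $E_j$
with $j\notin I$. The quadrics through the seven points other than $P_j$ form
at least a net, so one of them misses $P_j$. It gives a member of $S_I$
disjoint from $E_j$.
\end{proof}

We call the following classes of planes and of cubic cones \emph{elementary}:
\[
H,\qquad H-E_i,\qquad H-E_i-E_j\ \ (i\neq j),\qquad
3H-3E_i-\sum_{j\in J}E_j\ \ (i\notin J).
\]

\begin{lemma}\label{elementary}
An elementary class $B$ is good, $B.D\geq2$ and $\bi(B)=\cj(B)$. In particular
$B$ has no base point on $D$.
\end{lemma}

\begin{proof}
This is clear for planes. For cones we have $B.D=9-|J|\geq2$. Projection from
$P_i$ is a morphism $g:X\to\p^2$ which maps $D$ isomorphically to a cubic
$\Gamma$. The cones in $B$ are the cones over the plane cubics through the set
$Z=\{z_j:j\in J\}\subset\Gamma$, where $z_j=g(E_j)$. In the sequence
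\[
0\longrightarrow\co_{\p^2}\longrightarrow\ci_Z(3)\longrightarrow
\co_\Gamma(3)(-Z)\longrightarrow0
\]
the last sheaf has degree $9-|J|\geq2$. So $\ci_Z(3)$ is globally generated
and $h^0(B)=10-|J|$. This is the expected value, so $H^1(B)=0$. The lines
through $z_j$ pull back to the planes through $P_i$ and $P_j$, so
$\ci_{z_j}\co_X=\co_X(-E_j)\,\ci_{\ell_{i,j}}$. Hence
$\bi(B)=\prod_{j\in J}\ci_{\ell_{i,j}}=\cj(B)$.
\end{proof}

\section{Base locus of linear systems on $X$}\label{results}

Whenever $L.D=1$, we denote by $P$ the point of $D$ with
$\co_D(P)\cong L|_D$.

\begin{theor}\label{stand}
Let $L=\cl_3(d;m_1,\ldots,m_8)$ be non-empty and in standard form.
\begin{enumerate}
\item If $d\geq m_1+m_2$ and $L$ is not as in \textup{(2)} or \textup{(3)},
then $L$ is base point free.
\item If $L=\cl_3(2m;m^8)$ with $m\geq1$, then $\bi(L)=\ci_D^m$.
\item If $L=\cl_3(2m;m^7,m-1)$ with $m\geq1$, then $\bi(L)=\ci_P$.
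\item If $d<m_1+m_2$, then
$\bi(L)=\prod_{t_{i,j}>0}\ci_{\ell_{i,j}}^{\,t_{i,j}}$.
\end{enumerate}
In particular $L$ has no fixed components.
\end{theor}

\begin{theor}\label{fixed}
For a non-empty system $L$ the following procedure terminates, and the
divisors it records add up to the fixed part of $L$.
\begin{enumerate}
\item Sort the multiplicities in decreasing order.
\item If $2d<m_1+m_2+m_3+m_4$, apply~\eqref{cr div} and return to
\textup{(1)}.
\item For each $m_i<0$, record $-m_iF_i$ and replace $m_i$ by $0$. Here
$F_i\subset X$ is obtained from the current $E_i$ by undoing the
transformations made so far. Stop if the class is now in standard form, and
otherwise return to \textup{(1)}.
\end{enumerate}
\end{theor}

\begin{theor}\label{nonstand}
Let $L$ be non-empty, without fixed components, and not a multiple of $S$.
Then $t_C:=-L.C$ is positive for only finitely many $(-1)$-curves $C$. Let
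$\tilde X$ be the blowing-up of $X$ along these curves, with exceptional
divisors~$F_C$.
\begin{enumerate}
\item If $4d-\sum m_i\neq1$, then
\[
\bi(L)\co_{\tilde X}=\co_{\tilde X}\Big(-\sum_{t_C>0}t_CF_C\Big).
\]
\item If $4d-\sum m_i=1$, then Cremona transformations take $L$ to
$\cl_3(2m;m^7,m-1)$ for some $m\geq1$, and
\[
\bi(L)\co_{\tilde X}=\ci_P\cdot\co_{\tilde X}\Big(-\sum_{t_C>0}t_CF_C\Big).
\]
\end{enumerate}
\end{theor}

Together these theorems describe the base locus of every non-empty system on
$X$. The following remarks compare them with the statements in the January
2004 preprint of~\cite{DL}.

\begin{rem}
In theorems~\ref{stand}(3) and~\ref{nonstand}(2), the preprint has $mP$ in
place of $P$. This cannot hold for $m\geq2$: a member of $L$ which does not
contain $D$ has intersection number $1$ with $D$, so it is smooth at $P$.
\end{rem}

\begin{rem}
In the preprint the procedure ends the first time it reaches step (3). If
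$m_4\geq0$ at that moment, ours ends there too. In general one has to go on.
For example, two Cremona transformations give
\[
\cl_3(19;13^3,11,5^4)\longmapsto\cl_3(7;1^3,-1,5^4)\longmapsto
\cl_3(1;1^3,(-1)^5).
\]
The only member of the last system consists of $E_4,\ldots,E_8$ and the plane
through $P_1,P_2,P_3$, and a single pass misses the plane. The later algorithm
of~\cite{DL2} also discards negative multiplicities before continuing.
\end{rem}

\begin{rem}
The conclusion of theorem~\ref{nonstand}(1) is written $\Bs(L)=\sum t_CC$
in~\cite{DL}. Our formulation says that the base locus consists of these
curves, with exactly these multiplicities, and that there are no other base
points, not even infinitely near ones. Outside standard form it cannot be
strengthened to $\bi(L)=\prod\ci_C^{t_C}$. Indeed $\cl_3(5;4,3^3,2,1^3)$ is
Cremona equivalent to $\cl_3(1;1^2)$, so it is a pencil. It has $t_{1,2}=2$,
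while $\ci_{\ell_{1,2}}^2$ needs three local generators.
\end{rem}

\section{Proof of theorem~\ref{stand}}\label{proof stand}

Call a class \emph{admissible} if $0\leq m_i\leq d$ for all $i$ and any four
multiplicities add up to at most $2d$. A non-empty system in standard form is
admissible.

\begin{lemma}\label{split}
An admissible class can be written as
\[
L=S_{I_1}+\cdots+S_{I_m}+B_1+\cdots+B_n\qquad(m,n\geq0),
\]
where the $B_j$ are elementary and $\cj(L)=\cj(B_1)\cdots\cj(B_n)$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Since
$\cj(S_I)=\co_X$, it is enough to find a class $B$, elementary or of the form
$S_I$, such that $L-B$ is admissible and $\cj(L)=\cj(B)\cj(L-B)$. Sort the
multiplicities in decreasing order, and let $r$ be the number of positive
ones. An admissible class with $m_j=0$ has $t_{i,j}\leq0$, so we need only
follow the $t_{i,j}$ with $i<j\leq r$.

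(a) If $r\leq1$, take $B=\cl_3(1;1^r)$.

(b) If $r\in\{2,3\}$ and $d<m_1+m_2$, take $B=\cl_3(1;1^2)$. Then $L-B$ is
admissible because $m_3\leq2d-m_1-m_2<d$. The positive number $t_{1,2}$ drops
by one, while $t_{1,3}$ and $t_{2,3}$ do not change.

(c) If $r\geq4$ and $d=m_1$, take $B=\cl_3(3;3,1^{r-1})$. The relations
$d=m_1\geq m_2+m_3+m_4$ hold for $L$ and persist for $L-B$. So $L-B$ is
admissible, and both classes have $t_{i,j}\leq0$ for $i\geq2$. Each
$t_{1,j}=m_j>0$ drops by one.

(d) In the remaining cases, either $r\in\{2,3\}$ and $d\geq m_1+m_2$, or
$r\geq4$ and $d>m_1$. Take $B=\cl_3(2;1^r)$, which changes none of the
$t_{i,j}$. In both cases $d-2\geq m_1-1$. The inequality $d\geq m_1+m_2$
persists in the first case, and $2d\geq m_1+\cdots+m_4$ in the second. So
$L-B$ is admissible.
\end{proof}

Decompose $L$ as in the lemma. By~\eqref{product} and lemmas~\ref{lower}
and~\ref{elementary},
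\[
\bi(S_{I_1})\cdots\bi(S_{I_m})\,\cj(L)\subset\bi(L)\subset\cj(L).
\]
If $m=0$ this gives $\bi(L)=\cj(L)$. In general, lemma~\ref{quadrics} shows
that
\begin{equation}\label{off D}
\bi(L)=\cj(L)\quad\text{on }X\setminus D.
\end{equation}
Moreover $B_j.D\geq2$ and $S_I.D=8-|I|$. So for $L\neq0$ in standard form,
\begin{equation}\label{small}
L.D=0\iff L=mS,\qquad L.D=1\iff L=mS+E_8 .
\end{equation}
These are the systems in (2) and (3).

\medskip
(1) and (4). We must show that $\bi(L)=\cj(L)$. We may assume $m\geq1$, and
then $L.D\geq2$. Let $N=B_1+S_{I_1}+\cdots+S_{I_m}$ if $n\geq1$, and $N=L$ if
$n=0$. Apply lemma~\ref{lift} $m$ times, starting from $B_1$ or from $0$. It
shows that every section of $N|_D$ lifts to $X$. Since $N.D\geq2$, the system
$N$ has no base point on $D$. Neither have the $B_j$, so neither has $L$.
Together with~\eqref{off D} this proves the claim.

\medskip
(2). We know that $\bi(S)=\ci_D$, so let $m\geq2$. The sheaf $mS|_D$ is
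non-trivial of degree $0$, so every section of $mS$ vanishes on $D$. By
lemma~\ref{lift}, $H^1((m-2)S)=0$. Hence~\eqref{koszul} gives
$H^0(mS)=H^0(S)\cdot H^0((m-1)S)$, and $\bi(mS)=\ci_D^m$ by induction.

\medskip
(3). For $j\geq0$, let $R_j\in D$ be the point with
$\co_D(R_j)\cong(jS+E_8)|_D$. The section of $\co_D(R_j)$ lifts to $X$. This
is clear for $j=0$, and for $j\geq1$ it follows from lemma~\ref{lift}, as
$jS+E_8=(j-1)S+\cl_3(2;1^7)$. For $L=mS+E_8$ we have $P=R_m$, and therefore
$\bi(L)+\ci_D=\ci_P$. By~\eqref{off D}, $P$ is the only base point of $L$.
Since $S|_D$ is non-trivial, $P\neq R_{m-1}$, so $P$ is not a base point of
$L-S$. Near $P$ we thus have $\bi(L)\supset\bi(S)\bi(L-S)=\ci_D$, and so
$\bi(L)=\ci_P$. \qed

\section{Proof of theorem~\ref{fixed}}

Steps (1) and (2) identify the members and the fixed parts of the systems
involved. If $m_i<0$, then $L|_{E_i}\cong\co_{\p^2}(m_i)$ has no sections, so
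$E_i$ is fixed, and removing it raises $m_i$ by one. Hence step (3) removes
only fixed divisors. The system stays non-empty, so $d$ stays non-negative.
Each Cremona transformation lowers $d$, and each return from (3) is followed
by such a transformation. So the procedure terminates. The final system is in
standard form, and by theorem~\ref{stand} it has no fixed components left.
\qed

\section{Proof of theorem~\ref{nonstand}}

As $L$ has no fixed components, the procedure of theorem~\ref{fixed} brings it
to standard form by Cremona transformations and renumberings alone. These
preserve $S$ and $L.D$. So the resulting class is not a multiple of $S$, and
by~\eqref{small} it is some $\cl_3(2m;m^7,m-1)$ exactly when $L.D=1$.

Every $(-1)$-curve with $t_C>0$ lies in $\Bs(L)$, which has dimension at most
one, so there are finitely many. By lemma~\ref{curves}, it remains to prove
two local statements.
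\begin{itemize}
\item[(A)] For every $(-1)$-curve $C$, the pull-back of $\bi(L)$ to the
blowing-up of $C$ equals $\co(-t_C^+F_C)$ near the exceptional divisor $F_C$.
\item[(B)] At a point which lies on no $(-1)$-curve, $\bi(L)$ is the unit
ideal, except that it is the maximal ideal at $P$ when $L.D=1$.
\end{itemize}
For a system in standard form both follow from theorem~\ref{stand}. (A
$(-1)$-curve which is not a line misses the base locus, by lemma~\ref{curves},
and so has $t_C\leq0$.) It is therefore enough to deduce them for $L$ from the
same statements for $L'=\Cr(L)$.

Outside the edges, $\Cr$ is an isomorphism which matches the base ideals, the
$(-1)$-curves and the elliptic quartics. This gives (B), and also (A) when $C$
is not an edge.

Let $C$ be an edge, and put $t=t_C$, $F=p^{-1}(C)$ and $C'=p'(F)$. If $G\in L$
and $G'\in L'$ correspond to each other, then near $F$ we have
$p^*G-p'^*G'=cF$ for some integer $c$. Both rulings of $F$ have intersection
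number $-1$ with $F$. Intersecting with the ruling contracted by $p'$ gives
$c=t$, and intersecting with the other gives $-L'.C'=-t$. By (A) for $L'$, we
obtain near $F$
\[
\bi(L)\co_Y=\co_Y(-tF)\cdot\bi(L')\co_Y
=\co_Y\big(-(t+(-t)^+)F\big)=\co_Y(-t^+F).
\]
This is (A) for $C$. \qed

\end{document}
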